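\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Arbitrary desynchronization windows in heterogeneous FitzHugh--Nagumo lattices under uniform exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze square lattices of self-oscillating and excitable FitzHugh--Nagumo cells under a uniform current and a uniform coupling. For weak coupling, slow recovery, and cells close to the oscillation threshold, we prove that the lattice follows an explicit finite automaton for all time. A uniform start then never produces an irregular rhythm. For other starts, the desynchronization windows can be prescribed at will: a suitable spatial profile approximates any given dependence of the rhythm variability on the current and the coupling. Hence the variability alone cannot distinguish a stretch-activated current from a conductivity change, whereas the pacemaker period can.
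\end{abstract}

\maketitle

Lattices in which self-oscillating cells drive excitable ones are standard models of the sinoatrial node and of cardiac cell cultures~\cite{kanakov,kryukov}. A mechanical load enters such models as an added current or as a change of the coupling. Kostin and Osipov~\cite{kostin} compared these two actions in simulations. They found that uniform initial conditions mostly preserve a regular rhythm while random ones can destroy it, which suggested multistability. They also found several narrow desynchronization windows in the current, and proposed that the different responses could identify the dominant action.

Irregular firing in heterogeneous FitzHugh--Nagumo lattices is still studied mainly numerically~\cite{hattoum}. Analytical results cover the onset of oscillations~\cite{ambrosio}, propagation failure~\cite{courdurier}, and phase locking on directed trees~\cite{davison}. Multiple stability windows in the coupling are known for the synchronous state of identical units~\cite{duan,sorin}. The work closest in method is that of Terman, Ahn, Wang, and Just~\cite{terman}, who reduced synaptic networks with inhibition to a discrete model. We also use the ideas of fast threshold modulation~\cite{somers} and of building logic elements from excitable media~\cite{toth,scarle}. None of these works determines which responses to uniform exposure a pacemaker lattice can have.

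Here we answer this question in an explicit asymptotic regime. We derive the exact firing rule of the lattice (Theorem~1), prove regularity after a uniform start for every admissible profile (Theorem~2), and treat random starts (Theorem~3). The main result, Theorem~4, shows that the number, positions, widths, and heights of the windows are arbitrary, jointly in the current and the coupling. It also proves multistability inside them.

We use the model of Ref.~\cite{kostin} on an $M\times M$ lattice with $N=M^2$ cells,
\begin{equation}
\begin{aligned}
\dot V_j&=d\sum_{l\sim j}(V_l-V_j)-V_j(V_j-a_j)(V_j-1)-W_j+I,\\
\dot W_j&=\varepsilon(kV_j-W_j).
\end{aligned}
\label{model}
\end{equation}
The sum runs over the nearest neighbors, which gives diffusive coupling with Neumann boundary conditions. We fix any $k>1/3$; Ref.~\cite{kostin} has $k=1/2$. All times below refer to the slow time $\tau=\varepsilon t$. A cell \emph{fires} when $V_j$ crosses $1/2$ upward. Its \emph{variability} is the relative standard deviation of its first $n$ interspike intervals as $n\to\infty$. Our statements hold for every limit point of this quantity.

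Put
\begin{gather}
\delta=\sqrt d,\qquad \Lambda=\ln(1/\delta),\qquad m_j=\frac{a_j}{2}-\frac Ik,\qquad m_*=\min_j m_j,\nonumber\\
x_j=\frac{m_j^2}{d},\qquad y_j=\frac{\Lambda^2(m_j-m_*)^2}{d}.
\label{xy}
\end{gather}
The cells of $P=\{j:m_j<0\}$ are self-oscillating and the others are excitable. Fix a constant $K>1$. We call the parameters \emph{admissible} if
\begin{enumerate}
\item[(A1)] $P$ is nonempty and connected, and $y_j\le1-1/K$ on $P$;
\item[(A2)] $|I|,|m_*|\le K\delta/\Lambda$, and $\delta/(K\Lambda)\le|m_j|\le K\delta$ for all $j$;
\item[(A3)] $|x_j-n|\ge1/(K\Lambda)$ and $|y_j-n|\ge1/K$ for $j\notin P$ and $n=1,2,3,4$;
\item[(A4)] $0<\varepsilon\le d^4/N$.
\end{enumerate}
Condition (A1) keeps the pacemaker cluster together, and (A3) excludes marginal conduction.

Let $n_j(S)$ be the number of neighbors of $j$ in a set $S\supset P$. Set $h_j(S)=y_j$ for $j\in S$ and $h_j(S)=x_j$ otherwise. Define $\Phi(S)$ as follows: start from $P$, and keep adding any cell $j$ that has more than $h_j(S)$ neighbors among the cells already included. This is bootstrap percolation~\cite{chalupa} with thresholds that remember the previous beat.

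The basic period is $T=T_++\Theta(1/3)$, where
\[
T_+=\int_{2/3}^1\frac{(3z-2)\,dz}{k-z+z^2},\qquad
\Theta(s)=\int_0^s\frac{(2+3z)\,dz}{k+z+z^2}.
\]
Finally, put $v_j=V_j-a_j/2$, $w_j=W_j-I+a_j^2/4$, and $\theta=\delta/\Lambda^2$. The states in which the set $S$ has just been excited form the open box $B(S)$:
\begin{align*}
&1/20<v_j<1+\delta^{1/2},&&|w_j|<\delta/\sqrt\Lambda&&(j\in S),\\
&-2\delta^{1/2}<v_j<-\theta,&&n_j(S)d+4\theta^2<w_j<\delta&&(j\notin S).
\end{align*}

\medskip\noindent\textbf{Theorem 1.} \emph{There is $d_0(K,k)>0$, independent of the lattice size, such that the following holds for admissible parameters with $d<d_0$. Every solution starting in $B(S_0)$ has beat times $0=\tau_0<\tau_1<\dots$ with}
\begin{equation}
\tau_{n+1}-\tau_n=T+\frac2k\Lambda m_*+O(\delta/\sqrt\Lambda).
\label{period}
\end{equation}
\emph{For $n\ge1$, each cell of $S_n=\Phi^n(S_0)$ fires exactly once in $[\tau_n,\tau_n+\delta^4]$, and the state at the end of this interval lies in $B(S_n)$. There are no other spikes after time $\delta^4$.}

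\medskip\noindent\emph{Proof.} Constants $C,c>0$ depend only on $K$ and $k$, and $d$ is small. We drop the index $j$ and write a prime for the derivative in $\tau$. Equations~(\ref{model}) become
\begin{gather}
\varepsilon v'=F(v)-w+u,\qquad w'=k(v+m)-w+a^2/4,\label{vw}\\
F(v)=(1-a/2)v^2-v^3,\qquad u=d\sum_{l\sim j}(V_l-V_j)+a^2v/4+a^3/8.\nonumber
\end{gather}
Put $\mu=|m|$ and $\eta=\delta^{9/8}$. By (A2), $a=O(\mu)$ and $\delta^{5/4}\ll\eta\ll\theta\ll\mu$. The barriers found below keep $|v|,|w|\le2$, so $u=O(\delta^2)$ and $w'=O(1)$.

Suppose that $F-w+u$ has a fixed sign and modulus at least $\delta^3$ on an interval of $v$. Then $v$ crosses this interval within the time $C\varepsilon/\delta^3\le C\delta^5/N$ and cannot cross it back. We say that this happens \emph{instantly}. The ends of the interval may depend on $w$, because all ends used below move with speed $O(\delta^{-2})\ll\delta^3/\varepsilon$.

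It suffices to follow one cycle from $B(S)$. Call the cells outside $S$ \emph{resting}. Let $\tau_a=T-\delta^{1/2}$, and let $\tau_b$ be the first time after $\tau_a$ at which some $v$ reaches $\delta^{1/2}$. Let $\tau_*$ be the first time at which a resting cell reaches $v=-\theta$. We work up to $\min(\tau_b,\tau_*)$; Step~3 shows that $\tau_*>\tau_b$.

If a resting cell has $w\ge C\delta^2$ with $C$ large, then instantly $v\le-\sqrt w/2$, and hence $w'\le-k\sqrt w/4$. So resting cells keep $w<2\delta$ and $v>-2\delta^{1/2}$. After a time $O(\delta^{1/2})$ they have $w\le C\delta^2$.

\emph{Step 1: the upper branch.} A cell of $S$ obeys
\[
\varepsilon v'=v^2-v^3-w+O(\mu),\qquad w'=kv-w+O(\mu),\qquad w(0)=O(\sqrt\Lambda\,\mu).
\]
Let $v_+(w)$ be the largest root of $v^2-v^3=w$. The cell instantly enters the strip $v_+(w+C\mu)\le v\le v_+(w-C\mu)$ and stays there until $w=4/27-2C\mu$. In the strip $w'\ge c$. Integrating along its two edges and shifting the variable $w$ gives the passage time $T_++O(\sqrt\Lambda\,\mu)$.

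Afterward, $w'\ge c$ as long as $v\ge0.6$, since $0.6k>4/27$. Once $w\ge4/27+C\mu$ or $v\le0.6$, the variable $v$ falls instantly, since $v^2-v^3\le0.144<4/27$ on $[0,0.6]$. Thus, after a further time $O(\mu)$, we have $v=-1/3+O(\mu)$ and $w=4/27+O(\mu)$.

\emph{Step 2: the lower branch.} Define $s>0$ by $s^2+s^3=w$, and put $\rho=C(\mu s+\delta^{5/4})$ with $C$ large. At $v=-s\pm\rho$, the term $F(v)-w$ points toward $-s$ and has modulus at least $s\rho$. This exceeds $|u|+\delta^3$ if $s\ge\delta^{3/4}$. It also does so if $s\ge\eta$ and $u=O(\delta^{5/2})$. In both cases $|v+s|\le\rho$ persists, and (\ref{vw}) gives
\[
\frac{d\Theta(s)}{d\tau}=\frac{w'}{s(k+s+s^2)}=-1+\frac ms+O\!\left(\mu+\frac{\delta^{5/4}}s\right).
\]
For $s\ge2\mu$ the right side is below $-1/3$, so
\[
d\tau=-\left[1+\frac ms+O\!\left(\mu+\frac{\delta^{5/4}}s+\frac{\mu^2}{s^2}\right)\right]d\Theta .
\]
Since $d\Theta/ds=2/k+O(s)$, a value $s\ge2\mu$ is reached at the time
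\begin{equation}
\tau(s)=T-\Theta(s)+\frac{2m}k\ln\frac1s+O(\sqrt\Lambda\,\mu).
\label{clock}
\end{equation}

We first use (\ref{clock}) for $s\ge\delta^{3/4}$. It shows that $s$ is of order $\delta^{1/2}$ at $\tau_a$. Hence on $[\tau_a,\tau_b]$ all cells have $v=O(\delta^{1/2})$ and $u=O(\delta^{5/2})$, so (\ref{clock}) extends down to $s=2\mu$. For $2\mu\le s\le\delta\Lambda^2$ we have $\ln(1/s)=\Lambda+O(\ln\Lambda)$, and therefore
\begin{equation}
\tau(s)=T+\frac2k(\Lambda m-s)+O(\sqrt\Lambda\,\mu).
\label{clock2}
\end{equation}

Consider a cell of $P$ after it passes $s=2\mu$. It has $w'\le-k\mu/2$ while $v\le2\eta$ and $w\ge-\eta^2$. It also has $v<0$ while $w>\eta^2$. Within a time $O(\mu)$, either $w=-\eta^2$, or $v=2\eta$ with $w\le\eta^2$. In both cases $\varepsilon v'\ge\eta^2/2$, and $v$ instantly reaches $\delta^{1/2}$. An excitable cell, by (\ref{clock2}), does not reach $s=2\mu$ before time $T$. Thus $\tau_b$ equals the right side of (\ref{period}), which is less than $T$. Substitution into (\ref{clock2}) gives, at $\tau_b$,
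\begin{equation}
\begin{aligned}
&w_j=d\,y_j\,[1+O(\Lambda^{-1/2})]&&(j\in S\setminus P),\\
&-2\eta^2\le w_j\le d\,[y_j+O(\Lambda^{-1/2})]&&(j\in P).
\end{aligned}
\label{fired}
\end{equation}

\emph{Step 3: the resting cells.} Between time $\delta^4$ and $\min(\tau_b,\tau_*)$, every cell satisfies
\begin{equation}
v(\tau+\Delta)-v(\tau)\le C\delta^{1/2}\qquad(0\le\Delta\le\delta^{1/2}).
\label{slow}
\end{equation}
Indeed, on the upper branch $v$ is within $C\sqrt\mu$ of a decreasing function. During the fall it decreases outside the $C\sqrt\mu$-neighborhoods of $2/3$ and $-1/3$. On the lower branch it is within $\rho$ of $-s$, and $s'=O(1)$. In all remaining cases $v=O(\delta^{1/2})$.

Suppose that a resting cell $j$ reaches $-\theta$ at $\tau_*\le\tau_b$, and put $U=u(\tau_*)$. Since $v'(\tau_*)\ge0$, we have $w(\tau_*)\le U+2\theta^2$. Also $U\le n_j(S)d+C\delta^{5/2}$, so the definition of $B(S)$ gives $w>U+3\theta^2$ on $[0,\delta^4]$.

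Let $J$ be the longest interval that ends at $\tau_*$, has length at most $\delta^{1/2}$, and on which $w\le U+3\theta^2$. It begins after $\delta^4$. By (\ref{slow}), $u\ge U-C\delta^{5/2}$ on $J$. Hence on $J$ we instantly get $v\ge-2\theta$, and then $w'\ge km/2$. If $J$ begins with $w=U+3\theta^2$, this contradicts the bound on $w(\tau_*)$. Otherwise $J$ has length $\delta^{1/2}$, and $w\le-cm\delta^{1/2}$ on its first half. Since $m\delta^{1/2}\gg\delta^2$, the variable $v$ would have crossed $-\theta$ there. So $\tau_*>\tau_b$.

For the same reason $w(\tau_a)\ge-C\delta^2$, so $w(\tau_a)=O(\delta^2)$. On $[\tau_a,\tau_b]$ we have $|u|\ll m\eta$. If $w\ge(m+\eta)^2$, then instantly $v\le-m-\eta/2$ and $w'\le-k\eta/4$. If $w\le(m-\eta)^2$, then instantly $v\ge-m+\eta/2$ and $w'\ge k\eta/4$. The relaxation takes a time $O(\delta^2/\eta)\ll\tau_b-\tau_a$. Therefore, at $\tau_b$,
\begin{equation}
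w_j=d\,x_j+O(\delta\eta)\qquad(j\notin S).
\label{rest}
\end{equation}

\emph{Step 4: the beat.} Let $j\notin P$ and $n\in\{0,\dots,4\}$. By (\ref{fired}), (\ref{rest}), (A2), and (A3), the difference $w_j-nd$ has the sign of $h_j(S)-n$ and modulus at least $5\theta^2$. For $j\in P$, (A1) gives $d-w_j\ge5\theta^2$. During $[\tau_b,\tau_b+\delta^4]$ the values $w_j=O(\delta^2\Lambda^2)$ change by $O(\delta^4)$, and $v_j\ge-C\delta^{1/2}$.

A cell that reaches $v=\delta^{1/2}$ rises instantly to $1+O(\delta)$, firing once. The first such cell belongs to $P$, because all others have $v<-\theta$ at $\tau_b$. A cell with $v\le\delta^{1/2}$ and $n$ risen neighbors has $\varepsilon v'\ge nd-w-C\delta^{5/2}$. So all of the connected set $P$ rises, and then the rest of $\Phi(S)$ rises, by induction along its construction. The total time is at most $N\cdot C\delta^5/N<\delta^4$.

Suppose that $j$ is the first cell outside $\Phi(S)$ to reach $-\theta$. At that moment $u\le n_j(\Phi(S))d+C\delta^{5/2}$, while $n_j(\Phi(S))<h_j(S)$. Thus $w-u>4\theta^2>F(-\theta)$ and $v'<0$, a contradiction. The same bounds place the state at $\tau_b+\delta^4$ in $B(\Phi(S))$, and induction over the beats completes the proof. \hfill$\square$

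\medskip
From now on the parameters are admissible and $d$ is small. We call the rhythm of a cell \emph{regular} if its intervals are eventually equal up to a relative error $O(\delta)$. Its variability is then $O(\delta)$. We call a cell \emph{silent} if it fires only finitely often. We begin with the uniform initial conditions of Ref.~\cite{kostin}.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $V_j(0)=0.1$ and $W_j(0)=0$ for all $j$. After at most $2N$ beats, each cell fires on every beat, on every second beat, or never. In particular, every cell is regular or silent.}

\medskip\noindent\emph{Proof.} These data lie in $B(S_0)$, where $S_0$ is the whole lattice. Since $x_j\le y_j$ outside $P$, the map $\Phi$ reverses inclusions, and $\Phi^2$ preserves them. From $S_2\subset S_0$ we get $S_0\supset S_2\supset S_4\supset\cdots$. This chain becomes constant within $N$ steps. (This is the alternating fixed point argument known in logic programming~\cite{gelder}.) \hfill$\square$

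\medskip
For a smooth profile the outcome can be found explicitly. Take $I=0$ and $a_j=\alpha_j\delta/\Lambda$, where $\alpha_j$ is a fixed nondecreasing function of the distance from the corner $(0,0)$, like the $\cos^2$ profile of Ref.~\cite{kostin}. Then all $x_j<1$. Suppose also that all $y_j<2$.

If $y_{(M-1,0)}<1$, the two edges through $(0,0)$ fire at beat~1. The rule of two neighbors then fills the square, so the far corner has interval $T+O(\delta)$. If $y_{(M-1,0)}>1$, no cell of the last row fires at beat~1, since each has only one neighbor outside that row. At beat~2 the whole lattice fires, because $S_1\subset S_2$ and all other cells need just one neighbor. So the interval doubles when $4d$ falls below $\Lambda^2(a_{(M-1,0)}-a_{(0,0)})^2$, and the rhythm is regular on both sides.

We turn to other initial conditions, including the random ones of Ref.~\cite{kostin}, in which all $V_j(0)$ and $W_j(0)$ are independent and uniform on $(0,1)$. Call a set $S\supset P$ \emph{ignitable} if it can be built from $P$ by adding its cells one at a time, each having more than $x_j$ neighbors among the earlier ones.

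\medskip\noindent\textbf{Theorem 3.} \emph{(a) Suppose that no excitable cell satisfies $x_j<n<y_j<4$ with an integer $n$. Then every orbit of $\Phi$ eventually has period one or two.}

\emph{(b) Fix $N$, and let $P$ be a single cell $p$. The probability that the solution with random initial data enters some box $B(S)$ tends to one as $d\to0$. For each ignitable $S_0$, there is a nonempty open set of data in $(0,1)^{2N}$ whose successive firing sets are $S_0,\Phi(S_0),\Phi^2(S_0),\dots$ for small $d$. This open set does not depend on $d$, $I$, $\varepsilon$, or the values $a_j$.}

\medskip\noindent\emph{Proof.} (a) We show that $S_n\subset S_{n+2}$ for $n\ge1$, by induction along the construction of $S_n$. Let $j$ be the next cell added, so that its predecessors lie in $S_{n+2}$. If no integer separates $x_j$ from $y_j$, then $j\in S_{n+2}$. Otherwise $y_j>4$, and $j$ cannot fire on consecutive beats. Its threshold is then $x_j$ at both beats $n$ and $n+2$, so again $j\in S_{n+2}$.

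(b) Consider the singular motion of one cell with $a=I=d=0$ and $\varepsilon\to0$. From its initial point it jumps to an outer branch of $W=V^2-V^3$, and it reaches the origin at some time $\sigma_j$. If it starts on the upper branch, it falls at the time $\sigma_j-\Theta(1/3)$. On each branch, $\sigma_j$ is a smooth strictly monotone function of $W_j(0)$.

Call the data $\kappa$-generic if two conditions hold. First, all initial points are farther than $\kappa$ from the middle branch and from the lines $W=0$ and $W=4/27$. Second, the arrival and fall times of the cells $j\ne p$ are farther than $\kappa$ from $\sigma_p+T\mathbb Z$. The probability of this tends to one as $\kappa\to0$. Fix $\kappa$, and let the constants depend on it.

Call a cell $j\ne p$ \emph{late} until its $w$ first drops to $\delta/2$ on the lower branch. From then on it satisfies the inequalities for a resting cell. Steps 1 and 2 use only $u=O(\delta^2)$ while $s\ge\delta^{3/4}$. So late cells follow the singular motion with time error $O(\delta^{1/2})$ and obey (\ref{slow}). The cell $p$ is treated as in Steps 1 and 2, with $\sigma_p$ in place of $T$ in the first cycle. Late cells remain for only a bounded number of beats.

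Within $2\delta^{1/2}$ of such a beat, a late cell is away from both folds. It cannot fire, and its $V$ varies by $O(\delta^{1/2})$. Hence, up to $O(\delta^{5/2})$, the terms $dV_l$ of the late neighbors add a constant $U_j=O(\delta^2)$ to $u_j$. Subtract $U_j$ from both $u_j$ and $w_j$ on this time interval. The first equation in (\ref{vw}) is unchanged. The second changes by $O(\delta^2)$, an error that all the estimates already allow. Step~3 needs the initial lower bound on $w_j$ only for $\tau_*\le\delta^{1/2}+\delta^4$, and there the shifted bound serves equally well.

Thus each of these beats follows the rule $\Phi$ with the late cells barred from firing. The first beat after the last arrival leads into a box. For the last claim, take generic data with $\sigma_j<\sigma_p$ on $S_0\setminus\{p\}$ and $\sigma_p<\sigma_j<\sigma_p+T$ outside $S_0$. The first beat fires exactly $S_0$, and no cell is late at the second. \hfill$\square$

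\medskip
By part (a), desynchronization requires a partly recovered cell with $1<y_j<4$. We now show that such cells allow an arbitrary response to the current and the coupling. For small $\delta_1$, put $\gamma=\delta_1/[10\ln(1/\delta_1)]$ and introduce the controls $(\xi,\zeta)\in[0,1]^2$ by
\[
I=k\gamma\xi,\qquad\sqrt d=\delta_1+\gamma\zeta .
\]
Let $\ell_\nu=\xi+\sqrt\nu\,\zeta$ for $\nu=1,2$. Cut the control square into \emph{tiles} by any finite number of level lines of $\ell_1$ and $\ell_2$. Assign to each tile any finite list $(q_1,\dots,q_r)$ of positive integers.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $\beta>0$. There are a size $M$, a nonempty open set $\mathcal U\subset(0,1)^{2N}$, and, for every small $\delta_1$, a profile $a_j$ with $P=\{(0,0)\}$, all independent of the controls, with the following properties. Let $0<\varepsilon\le\delta_1^8/N$, and let $(\xi,\zeta)$ be at distance at least $\beta$ from the cutting lines.}

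\emph{(i) For data in $\mathcal U$, the intervals of the far corner $(M-1,M-1)$ eventually repeat the sequence $2q_1T,\dots,2q_rT$ of the tile containing $(\xi,\zeta)$, with relative error $O(\delta_1)$.}

\emph{(ii) For the uniform data, its intervals are $2T+O(\delta_1)$ in every tile.}

\emph{(iii) In a tile with the list $(1)$, the far corner is regular or silent for data in every box $B(S)$. For random data this holds with probability tending to one as $\delta_1\to0$.}

\medskip\noindent\emph{Proof.} The \emph{type} of a cell is the pair of the numbers of firing neighbors that it needs after a skipped beat and after a spike. The symbol $\infty$ means that it cannot fire. We take $a/2=-\gamma$ at $(0,0)$ and use the following excitable cells, whose limits of $x$ and $y$ as $\delta_1\to0$ follow from (\ref{xy}).
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
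\hline
cell&$a/2$&$x$&$y$&type\\
\hline
wire&$2\gamma$&0&0.09&$(1,1)$\\
memory&$11\gamma$&0&1.44&$(1,2)$\\
clock&$0.5\delta_1$&0.25&$\infty$&$(1,\infty)$\\
filter&$1.2\delta_1$&1.44&$\infty$&$(2,\infty)$\\
insulator&$3\delta_1$&9&$\infty$&$(\infty,\infty)$\\
sensor $[\nu,b]$&$\sqrt\nu\,\delta_1+b\gamma$&$\nu$&$\infty$&see below\\
\hline
\end{tabular}
\end{center}
For a sensor, $m-\sqrt{\nu d}=\gamma(b-\ell_\nu)$ exactly. If $\ell_\nu>b$, it is \emph{open} and has type $(\nu,\infty)$. If $\ell_\nu<b$, it is \emph{closed} and has type $(\nu+1,\infty)$. Conditions (A1)--(A4) hold with $K$ depending only on $\beta$ and the levels $b$. By Theorems 1 and 3, it remains to study $\Phi$.

\emph{Layout.} A \emph{net} is a connected set of wire cells. It fires as a whole whenever any adjacent cell fires. Every other cell that is not an insulator touches nets through the contacts listed below and is otherwise surrounded by insulators. The \emph{source} net is attached to $(0,0)$ and fires on every beat. The \emph{output} net contains the far corner.

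Write a tile as $b_\nu^-<\ell_\nu<b_\nu^+$, $\nu=1,2$, using the auxiliary levels $-1$ and $4$ where needed. Put $q=q_1+\dots+q_r$. We build one module for each tile.
\begin{enumerate}
\item If $q\ge2$, take a ring of nets $R_i$, $i\in\mathbb Z/2q\mathbb Z$, and join $R_i$ to $R_{i+1}$ by a filter $F_i$. If $q=1$, take only $R_0$ and no ring filters.
\item Give each $R_i$ a memory cell $C_i$ with two contacts on $R_i$.
\item Give each $R_i$ two \emph{ring sensors} $[\nu,b_\nu^+]$, $\nu=1,2$. Each has one contact on $R_i$ and $\nu$ contacts on the source.
\item Add an exit chain: $R_0$, a filter $E$, a net $A_1$, the sensor $[1,b_1^-]$, a net $A_2$, the sensor $[2,b_2^-]$, and the output. The last sensor has two contacts on $A_2$. All other contacts in the chain are single.
\item Give each filter and each memory cell a third contact on a private net. Join this net to the source by its own clock, with one contact on each side.
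\end{enumerate}

This network is planar. Draw each ring as a circle with all attachments outside it. The source passes around the circle and along one side of the exit chain, and the modules stand side by side between the source and the output. Replace each net by a tree of degree at most three, and redraw the picture along the lines of a fine grid with the two terminals at opposite corners. Doubling the scale removes unintended adjacencies. Fill all unused sites with insulators. This fixes $M$ and the profile.

\emph{Elementary rules.} The following facts hold from beat~1 on, for any $S_0$. Clocks and open ring sensors fire on alternate beats. A closed ring sensor can fire only after its net $R_i$. A ring filter whose clock is off can fire only after both of its ring nets. So neither of them ignites a ring net. The cell $C_i$ fires exactly when $R_i$ does. It can be the one to ignite $R_i$ exactly when its clock is on and it did not fire on the previous beat.

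The exit chain conducts in one direction only. Its last sensor needs at least two contacts and has just one on the output. So $A_2$ can be ignited only from $A_1$, the net $A_1$ only from $E$, and $E$ only by $R_0$ together with its clock. If either chain sensor is closed, the module never ignites the output. If both are open, the chain passes each firing of $R_0$ on the clock beats of $E$ from beat~2 on, because it is idle on the beats in between.

\emph{Part (i).} Let $S_0$ contain $P$ and the source. Add the clocks and private nets of each $E$, and of each $C_i$ and $F_i$ with even $i$. In each ring choose a bit for every even $i$, and when this bit is 1 add $C_i$, $R_i$, $F_i$, $R_{i+1}$, and $C_{i+1}$. This set is ignitable in the stated order and contains no sensors. So Theorem~3(b) gives one set $\mathcal U$ for all controls. The clocks in $S_0$ fire on even beats. The other clocks and the open ring sensors fire on odd beats.

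Consider a module whose tile does not contain the controls. Either a chain sensor is closed, or every $R_i$ has an open ring sensor. In the second case all $R_i$ fire on odd beats, so no memory cell can ignite them on even beats. In both cases the module never ignites the output.

In the matching module the chain sensors are open and the ring sensors are closed. If $q=1$, the net $R_0$ fires exactly on the even beats, as required. If $q\ge2$, let $e_i(n)\in\{0,1\}$ indicate that $R_i$ fires at beat $n$. For $i\equiv n\pmod2$, the pair $R_i,R_{i+1}$ can be ignited only by $C_i$, and this happens exactly when $e_i(n-1)=0$. In that case $F_i$ did not fire at beat $n-1$, so it now passes the excitation to $R_{i+1}$. Hence
\[
e_i(n)=e_{i+1}(n)=1-e_i(n-1),\qquad i\equiv n\pmod 2 .
\]
Applying this twice gives $e_{i+2}(n+2)=e_i(n)$ for even $i$ and $n$. The $q$ bits therefore circulate past $R_0$, one every two beats. Placing the ones at cyclic distances $q_1,\dots,q_r$, in the order of their arrival, and using (\ref{period}) proves (i).

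\emph{Part (ii).} If $S_0$ is the whole lattice, no clock or sensor can fire at beat~1, so $S_1$ consists of $P$ and the source. At beat~2 all clocks, open ring sensors, and memory cells fire, and the matching module ignites the output. Then $S_3=S_1$.

\emph{Part (iii).} Let $S_0$ be arbitrary. Modules with a closed chain sensor do not affect the output and can be deleted. In each other nonmatching module, an open ring sensor fires $R_i$ on alternate beats. The cell $C_i$ can ignite $R_i$ at a beat $n\ge2$ only if $R_i$ skipped beat $n-1$, and then the sensor ignites it anyway. So these memory cells can be replaced by insulators. In the matching module $R_0$ is ignited only by $C_0$, so $C_0$ acts as a cell of type $(1,\infty)$. No cell of type $(1,2)$ remains, and Theorem~3(a) applies. Random data are covered by Theorem~3(b). \hfill$\square$

\medskip\noindent\textbf{Corollary.} \emph{Let $g\ge0$ be a continuous function on $[0,1]^2$, and let $\chi>0$. There are a lattice (\ref{model}) and a fixed open set of initial data for which the variability of the far corner differs from $g(\xi,\zeta)$ by less than $\chi$, outside a set of controls of area less than $\chi$.}

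\medskip\noindent\emph{Proof.} Take lists with $r-1$ equal entries and one larger entry. As the ratio of the two values grows from 1 to infinity, the relative standard deviation passes continuously from 0 to $\sqrt{r-1}$. Rational ratios thus give a dense subset of $[0,\infty)$. Choose tiles on which $g$ varies by less than $\chi/3$, and lists that match a value of $g$ on each tile within $\chi/3$. Then take $\beta$ and $\delta_1$ small in Theorem~4. \hfill$\square$

\medskip
In particular, a sweep of the current at fixed coupling can cross any finite number of windows with prescribed positions and widths. Inside them an irregular rhythm coexists with a regular one. Between them no box $B(S)$ leads to an irregular rhythm of the far corner. A sweep of the coupling can do the same, and if only the lines of $\ell_1$ are used, the two sweeps from $(\xi,\zeta)=(0,0)$ cross identical windows. So the variability curve cannot identify the mechanism unless the profile is known.

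The pacemaker period does distinguish the mechanisms. Compare two admissible parameter sets with the same profile. By (\ref{period}), a current change $\Delta I$ of order $\delta/\Lambda$ shifts the period by $-2\Lambda\,\Delta I/k^2+o(\delta)$, which is of order $\delta$. A change of $d$ by a bounded factor shifts it only by $o(\delta)$.

In summary, the role of a uniform start, the multistability, and the multiple windows reported in Ref.~\cite{kostin} all have rigorous counterparts in the lattice (\ref{model}), and the windows obey no general restriction on their number or shape. The results are asymptotic and do not cover the simulated values $d=\varepsilon=0.01$. Under (A4) the excitation crosses the lattice much faster than a cell recovers, so effects of conduction delay are absent. Theorems 1, 2, and 3(a) hold for all admissible profiles and pacemaker clusters. The statements on random data assume one self-oscillating cell, the profiles of Theorem~4 are constructed, and the set $\mathcal U$ may have a small volume.

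\end{document}
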